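\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exotic Pairing in Population-Imbalanced Fermi Gases: Counting the Undamped Modes and Reconstructing the Pairing Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much the condensate dynamics of a population-imbalanced Fermi gas reveals about its pairing structure. The self-consistent mean-field response to a uniform modulation of the Feshbach detuning is obtained in closed form, for any masses, resonance width and pair momentum. The breached pair state with two Fermi surfaces has exactly one undamped frequency. The state with one Fermi surface, the weak-coupling Fulde-Ferrell state and the phase-separated state have none. This corrects an earlier count. We then solve the inverse problem. We prove that the absorption on any one interval of high frequencies determines the gap, the chemical potential and the whole energy profile of the unpaired atoms, and hence the edges of a breach or the Fulde-Ferrell momentum. Once the gap and the chemical potential are known, $n$ such frequencies certify a breached state with $n$ Fermi surfaces against all other profiles, and $n-1$ do not. We also find an absorption threshold that is not broadened by a trap.
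\end{abstract}

\maketitle

\section{INTRODUCTION}

In a two-component Fermi gas near a Feshbach resonance, both the interaction and the two populations can be controlled. When the populations differ, some atoms stay unpaired, and the competing superfluids differ in where they put them. The excess atoms may be expelled in real space (phase separation) \cite{sheehy}. They may fill a ball or a shell in momentum space, giving the breached pair states BP1 and BP2 with one and two Fermi surfaces \cite{sarma,yi}. The pairs may also acquire a momentum, as in the Fulde-Ferrell (FF) and Larkin-Ovchinnikov states \cite{fflo}.

Phase separation has been imaged directly \cite{shin}, but the momentum-space structures are harder to see. Proposed probes include Raman spectroscopy \cite{yi}, lattice modulation \cite{korolyuk} and collective modes \cite{edge,huang}. Dasgupta and Bhattacharjee \cite{db} proposed to use the oscillations of the molecular condensate. They reported up to two undamped frequencies of the condensate field for the BP1, FF and phase-separated states, and up to three for BP2. They also suggested locating the breach by fitting an assumed structure to these frequencies. Their equations hold the fermion occupations fixed, and they do not address whether different structures can give the same signal.

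Here we carry out this programme self-consistently and settle the question of uniqueness. Within collisionless mean-field theory we obtain three results.
\begin{enumerate}
\item Each sharp breach carries exactly one undamped frequency, and a state without a breach has none. For BP1 and BP2 with equal masses, the count survives a weak background interaction.
\item The absorption on any interval of sufficiently high frequencies determines the energy profile of the unpaired atoms. No phase has to be assumed. For BP1 with equal masses, the full spectrum can be inverted by an explicit formula.
\item Given the gap and the chemical potential, one frequency certifies BP1 and two certify BP2. An exact identity turns the data into a distance between the actual profile and the ideal one.
\end{enumerate}

The dynamics of paired fermions has a long history \cite{anderson,vk}, and we build on it. The secular function $F$ used below appears for a general quasiparticle distribution in Ref.~\cite{gks} (see also \cite{nahum}). Yuzbashyan and co-workers related its roots to the normal modes, and treated the balanced two-channel model in detail \cite{yta,ydgf}. Without a background interaction, our count is a short step from their work. Persistent oscillations produced by a split single-particle band are known in cavity simulators \cite{cavity}. Zou \textit{et al.} \cite{zou} noticed that unpaired atoms move the pair-breaking threshold of a Sarma state, and found an undamped Leggett mode in a two-band gas. Interaction modulation is an established technique for balanced gases \cite{kell}. These works compute or measure the response of a given state. To our knowledge, the reconstruction and certification results, and the count with a background interaction, are new.

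Section II sets up the model. Section III derives the response and gives the spectrum of each phase. Section IV proves the counting rule and extends it to a background interaction. Section V solves the inverse problem, and Sec.~VI discusses the results and their limits.

\section{MODEL HAMILTONIAN AND STATIONARY STATES}

We set $\hbar$ and the volume to one and work in three dimensions. For a condensate of pairs with momentum $\mathbf q$,
\begin{equation}
\begin{split}
H={}&\sum_{\mathbf p,s=\uparrow,\downarrow}\Big(\frac{p^2}{2m_s}-\mu_s\Big)a^\dagger_{\mathbf ps}a_{\mathbf ps}+\epsilon_b\,b^\dagger b\\
&+g_1\hat J^\dagger\hat J+g_2(b^\dagger\hat J+\hat J^\dagger b).
\end{split}
\end{equation}
Here $b$ annihilates a molecule, and
\[
\hat J=\sum_{\mathbf p}a_{-\mathbf p+m_\downarrow\mathbf q/m_t,\downarrow}\;a_{\mathbf p+m_\uparrow\mathbf q/m_t,\uparrow},
\]
with $m_t=m_\uparrow+m_\downarrow$. Except in Sec.~IV\,C we set the background interaction $g_1$ to zero, as in the analytical part of Ref.~\cite{db}.

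Half the sum and half the difference of the energies of two partners are
\begin{equation}
\xi=\frac{p^2}{2m}-\mu,\quad
d_{\mathbf p}=\eta\Big(\frac{p^2}{2m}-\frac{q^2}{4m_t}\Big)+\frac{\mathbf p\cdot\mathbf q}{m_t}-h .
\end{equation}
We have defined $m=2m_\uparrow m_\downarrow/m_t$, $\eta=(m_\downarrow-m_\uparrow)/m_t$, $h=(\mu_\uparrow-\mu_\downarrow)/2$ and $\mu=(\mu_\uparrow+\mu_\downarrow)/2-q^2/4m_t$. We take $h>0$. The molecular energy is $\epsilon_b=2\nu-2\mu$, where $2\nu$ is the detuning.

Following Anderson \cite{anderson}, let $s^-_{\mathbf p}$ be the expectation value of one term of $\hat J$. Let $s^z_{\mathbf p}=(n_\uparrow+n_\downarrow-1)/2$, with the occupations of the same two modes. Put $J=\sum_{\mathbf p}s^-_{\mathbf p}$ and $\Delta=-(g_2b+g_1J)$. The mean-field equations are
\begin{equation}\label{eom}
\begin{gathered}
i\dot s^-_{\mathbf p}=2\xi s^-_{\mathbf p}+2\Delta s^z_{\mathbf p},\qquad
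\dot s^z_{\mathbf p}=2\,\mathrm{Im}(\Delta^*s^-_{\mathbf p}),\\
i\dot b=\epsilon_bb+g_2J .
\end{gathered}
\end{equation}
The energy $d_{\mathbf p}$ multiplies $n_\uparrow-n_\downarrow$, which commutes with the pseudospin, so it drops out. Stationary states with $\Delta>0$ are given by
\begin{equation}\label{stat}
s^-_{\mathbf p}=\frac{w_{\mathbf p}\Delta}{2E},\quad
s^z_{\mathbf p}=-\frac{w_{\mathbf p}\xi}{2E},\quad E(\xi)=\sqrt{\xi^2+\Delta^2}.
\end{equation}
In equilibrium $w_{\mathbf p}=1-n_F(E+d_{\mathbf p})-n_F(E-d_{\mathbf p})$, with $n_F$ the Fermi function. At zero temperature, $w_{\mathbf p}=0$ where $|d_{\mathbf p}|>E$ (a blocked level, holding one unpaired atom), and $w_{\mathbf p}=1$ elsewhere.

All pseudospins with the same $\xi$ feel the same field. Only the angular average $w(\xi)$ of $w_{\mathbf p}$ therefore matters. We call it the \emph{pairing profile}, and we allow any measurable $w$ with $0\le w\le1$. The density of states is $N(\xi)=(2m)^{3/2}\sqrt{\xi+\mu}/4\pi^2$. For $\xi\ge-\mu$ define
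\begin{equation}
\rho=\rho_0w,\qquad \rho_0(\xi)=\frac{g_2^2N(\xi)}{4E}\equiv\frac{\gamma\sqrt{\xi+\mu}}{E},
\end{equation}
and put $\rho=0$ for $\xi<-\mu$. The constant $\gamma$ measures the width of the resonance.

The gap equation is $\epsilon_b=g_2^2G$, with $G=\int d\xi\,Nw/2E$. We use a cutoff $\Lambda$ on $p^2/2m$ in intermediate steps, and remove it at fixed $\nu_r=\nu-2\gamma\sqrt\Lambda$. This gives
\begin{equation}\label{gap}
\nu_r-\mu=\int_{-\mu}^\infty\Big[\rho(\xi)-\frac{\gamma}{\sqrt{\xi+\mu}}\Big]d\xi .
\end{equation}
The condensate density is $n_b=|b|^2=\Delta^2/g_2^2$.

\section{FLUCTUATION DYNAMICS: SPECTRUM OF OSCILLATIONS}

Let $\epsilon_b\to\epsilon_b+f(t)$ with $f$ small. Write the fluctuations as $\tilde\Delta=A+iB$, $\tilde s^-=\alpha+i(u+wB/2E)$ and $\tilde s^z=\zeta$, with all five functions real. Linearizing Eq.~(\ref{eom}) gives
\begin{equation}
\begin{gathered}
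\dot\alpha=2\xi u,\qquad\dot\zeta=2\Delta u,\\
\dot u=-2\xi\alpha-2\Delta\zeta+\frac{w}{2E}(2\xi A-\dot B).
\end{gathered}
\end{equation}
For components proportional to $e^{-i\omega t}$ with $\mathrm{Im}\,\omega>0$,
\begin{equation}\label{u}
u=-i\omega\,\frac{w}{2E}\,\frac{2\xi A+i\omega B}{4E^2-\omega^2},\qquad \alpha=\frac{2i\xi}{\omega}u .
\end{equation}
Introduce
\begin{equation}
x^2=\frac{\omega^2}{4}-\Delta^2,\qquad
I_j=\int\frac{Nw}{2E}\,\frac{\xi^j\,d\xi}{4E^2-\omega^2},
\end{equation}
with $\mathrm{Im}\,x>0$. Summing over the levels, the fluctuation $\tilde J=\tilde J_1+i\tilde J_2$ obeys
\begin{equation}\label{J}
\begin{split}
\tilde J_1&=(G+4x^2I_0)A+2i\omega I_1B,\\
\tilde J_2&=(G+\omega^2I_0)B-2i\omega I_1A .
\end{split}
\end{equation}
The molecular equation reads $i\dot\Delta=(\epsilon_b+f)\Delta-g_2^2J$. The gap equation cancels $G$ from it. With $K=2I_1+g_2^{-2}$, we are left with
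\begin{equation}\label{lin}
\begin{split}
4x^2I_0A+i\omega KB&=f\Delta/g_2^2,\\
-i\omega KA+\omega^2I_0B&=0 .
\end{split}
\end{equation}
Since $4E^2-\omega^2=4(\xi^2-x^2)$, we have $g_2^2(K\pm2xI_0)=F(\pm x)$, where
\begin{equation}\label{F}
F(x)=1+\int\frac{\rho(\xi)\,d\xi}{\xi-x}.
\end{equation}
This integral converges without a cutoff. The determinant of Eq.~(\ref{lin}) is $-\omega^2F(x)F(-x)/g_2^4$. The condensate density, $\tilde n_b=2n_bA/\Delta$, and the phase, $\phi=B/\Delta$, therefore respond as
\begin{align}
\frac{\tilde n_b}{n_b}&=\frac{f}{2x}\Big[\frac1{F(x)}-\frac1{F(-x)}\Big],\label{nb}\\
i\omega\phi&=\frac f2\Big[\frac1{F(x)}+\frac1{F(-x)}\Big].\label{phi}
\end{align}

Because $\rho\ge0$, $\mathrm{Im}\,F$ has the sign of $\mathrm{Im}\,x$. Thus $F$ has no complex zeros, and no uniform mode grows exponentially. Moreover $F>1$ for $x<-\mu$, and $F\to1$ as $x\to-\infty$.

We now use the Stieltjes representation theorem \cite{krein}. Suppose a function is analytic off $[-\mu,\infty)$, has non-negative imaginary part in the upper half-plane, is non-negative on $(-\infty,-\mu)$, and vanishes at $-\infty$. Then it is the Cauchy transform of a positive measure $\sigma$ on $[-\mu,\infty)$ with $\int d\sigma/(1+|\xi|)<\infty$. The function $1-1/F$ qualifies, so
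\begin{equation}\label{sigma}
\frac1{F(x)}=1-\int\frac{d\sigma(\xi)}{\xi-x}.
\end{equation}
Equation (\ref{nb}) becomes $\tilde n_b=-\chi f$, with
\begin{equation}\label{chi}
\chi(\omega)=4n_b\int\frac{d\sigma(\xi)}{4E(\xi)^2-\omega^2}.
\end{equation}
After a weak pulse $f=\theta\,\delta(t)$, the condensate evolves as
\begin{equation}\label{time}
\tilde n_b(t)=-2\theta n_b\int\frac{\sin(2Et)}{E}\,d\sigma(\xi).
\end{equation}
Under a drive $f_0\cos\omega t$, it absorbs the power $\omega f_0^2S(\omega)/2$, where $S=\mathrm{Im}\,\chi(\omega+i0)$. Apart from discrete lines, $S$ vanishes below $2\Delta$, and above it
\begin{equation}\label{S}
\begin{gathered}
S(\omega)=\frac{\pi n_b}{2x}\big[\sigma'(x)+\sigma'(-x)\big],\\
\sigma'(\xi)=\frac{\rho(\xi)}{|F(\xi+i0)|^2}.
\end{gathered}
\end{equation}

Call a profile \emph{regular} if it meets three conditions. The support of $\rho$ is a finite union of intervals, one of them unbounded. Inside each interval, $\rho$ is positive and locally H\"older continuous. At each end point $a$, $\int\rho\,d\xi/(\xi-a)^2=\infty$, as happens at a jump or at the bottom of the band. A \emph{breach} is a bounded gap between two of the intervals. It is \emph{sharp} if $\rho$ jumps at both its ends.

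\emph{Counting rule.} For a regular profile, the undamped terms of Eq.~(\ref{time}) correspond one to one to the zeros $x_*$ of $F$ in the breaches. A breach contains at most one zero, and a sharp breach contains exactly one. The corresponding term is
\begin{equation}\label{line}
-\frac{2\theta n_b\sin\omega_*t}{E(x_*)F'(x_*)},\qquad\omega_*=2E(x_*).
\end{equation}
The rest of $\tilde n_b(t)$ tends to zero as $t\to\infty$.

The proof is in Sec.~IV\,A. We first apply the rule to each phase at zero temperature.

\subsection{BP1 State}

For $q=0$, the blocking condition is $[\eta(\xi+\mu)-h]^2>\xi^2+\Delta^2$. Since $|\eta|<1$, its solutions form a single interval $(\xi_1,\xi_2)$. In the BP1 state $\xi_1\le-\mu<\xi_2$. The support of $\rho$ is then $[\xi_2,\infty)$, and there is \emph{no undamped frequency}, for any masses.

For equal masses, $\xi_2=-\xi_1=\xi_0\equiv\sqrt{h^2-\Delta^2}$. Absorption starts at $2E(\xi_0)=2h$. The jump of $\rho$ makes $F$ diverge logarithmically there, so $S$ rises steeply, as $1/\ln^2(\omega-2h)$.

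\subsection{BP2 State}

Here $-\mu<\xi_1<\xi_2$, and the profile has one sharp breach. There is \emph{exactly one undamped frequency}, for any masses. For equal masses the continuum again starts at $2h$, and
\begin{equation}
2\Delta\le\omega_*<2h .
\end{equation}
For unequal masses, $-x_*$ may belong to the support of $\rho$. The line then lies inside the continuum, and yet it remains undamped.

\subsection{FF State}

Take equal masses and put $v=pq/2m$. A momentum at angle $\vartheta$ to $\mathbf q$ is blocked when $|v\cos\vartheta-h|>E$. Hence $w(\xi)>0$ if and only if $E+v>h$. Let $p_\mu=\sqrt{2m\mu}$, and suppose that
\begin{equation}\label{ffcond}
h\le\min(\mu,\;p_\mu q/2m).
\end{equation}
This covers the weak-coupling FF state, in which $h\ll\mu$ and $p_\mu q/2m\gtrsim1.2h$ \cite{fflo}.

For $p\ge p_\mu$ we have $v\ge h$. For $p\le p_\mu$ we have $E+v>\mu-p^2/2m+pq/2m$. The right-hand side is concave in $p$ and is at least $h$ at both ends of this range. Thus $w>0$ on every shell, and there is \emph{no undamped frequency}. Absorption starts at $2\Delta$.

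\subsection{Phase-Separated State and Trapped System}

The core of a phase-separated gas has $w=1$, and the normal region has no condensate. There is again no undamped frequency. Absorption starts at $2\min E$, which exceeds $2h$ because no level is blocked.

Now consider two species of equal mass in the same trap, and use the local density approximation. The total absorption is then an integral of non-negative local spectra. The parameters $\mu$ and $\Delta$ vary across the cloud, but $h$ does not. Three cases follow.
\begin{enumerate}
\item If the superfluid is unpolarized, with $\min E$ bounded away from $h$, absorption starts strictly \emph{above} $\mu_\uparrow-\mu_\downarrow$. This is the case of a phase-separated cloud.
\item If it consists of a BP1 region and possibly an unpolarized one, absorption starts \emph{exactly at} $\mu_\uparrow-\mu_\downarrow$.
\item If it contains a BP2 region, or an FF region with $\mu>0$ and $\Delta<h$, there is absorption \emph{below} $\mu_\uparrow-\mu_\downarrow$.
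\end{enumerate}
For the FF case, note that a shell with $\xi>0$ and $E$ slightly below $h$ satisfies $E+v>h$, and so it absorbs. The BP1 threshold is the same at every point of the cloud and suffers no inhomogeneous broadening.

\section{ORIGIN OF THE UNDAMPED FREQUENCIES}

\subsection{Proof of the counting rule}

The argument is the standard one for a rank-one perturbation \cite{donoghue}. Inside the support of $\rho$, H\"older continuity gives $F$ continuous boundary values, with $\mathrm{Im}\,F=\pi\rho>0$. There $\sigma$ is absolutely continuous, with the density in Eq.~(\ref{S}).

At an end point $a$, we use $\mathrm{Im}(-1/F)\le1/\mathrm{Im}\,F$ to get
\begin{equation}
\sigma(\{a\})\le\lim_{y\downarrow0}\frac{y}{\mathrm{Im}\,F(a+iy)}
=\Big[\int\frac{\rho\,d\xi}{(\xi-a)^2}\Big]^{-1}=0 .
\end{equation}

Off the support, $F$ is real and analytic, and $F'>0$. So $\sigma$ has mass only at the zeros of $F$, and this mass is $1/F'(x_*)$. Below the support $F>1$, and there is no zero. In a breach $F$ increases strictly, so there is at most one. In a sharp breach, the two jumps make $F$ run from $-\infty$ to $+\infty$, so there is exactly one.

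These masses give Eq.~(\ref{line}). For the continuous part, change variable from $\xi$ to $E$ on each side of $\xi=0$. Since $\sigma'/E$ is integrable, this part of Eq.~(\ref{time}) tends to zero by the Riemann-Lebesgue lemma. This proves the rule.

At a non-zero temperature $w>0$ everywhere, and the BP2 line merges into the continuum.

\subsection{Comparison with the earlier count}

The pair equation of Ref.~\cite{db} is the first of Eqs.~(\ref{eom}) with $2s^z_{\mathbf p}$ held at $1$, summed up to the Fermi momentum. The pair energies then fill a bounded band, and up to two real roots lie outside it. In a self-consistent paired state, however, $s^z_{\mathbf p}$ is given by Eq.~(\ref{stat}) and fluctuates along with $s^-_{\mathbf p}$. The continuum also has no upper end. The two roots are then absent, and only the phase mode at $\omega=0$ is common to all the states. The additional root that Ref.~\cite{db} attributed to the breach does have a counterpart, namely Eq.~(\ref{line}).

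\subsection{The effect of a background interaction}

For $g_1\neq0$ the determinant no longer factorizes, and another argument is needed. We take equal masses and zero temperature, and count the square-integrable normal modes with real $\omega>0$.

Eliminating $b$ from the undriven equations gives $\tilde J=Y(\omega)\tilde\Delta$, where
\begin{equation}
Y(\omega)=-\frac1{g_1}-\frac{(g_2/g_1)^2}{z-\omega},\qquad z=\epsilon_b-\frac{g_2^2}{g_1}.
\end{equation}
The gap equation is $Y(0)=G$. Define $g_*^2=(g_1z/g_2)^2$, $\tau=1/z$ and $\kappa=1/[g_*^2(1-\tau^2\omega^2)]$. Then $Y(\omega)-G=-\omega\kappa(1+\tau\omega)$. The cutoff is removed at fixed $g_*$ and $z$, and a weak background interaction means a large $|z|$.

We have $\tilde J_1\pm i\tilde J_2=Y(\pm\omega)(A\pm iB)$. Together with Eq.~(\ref{J}), this gives $\mathcal M\psi=0$ for $\psi=(A,B)^T$, with
\begin{equation}\label{M}
\mathcal M=\begin{pmatrix}4x^2I_0+\tau\omega^2\kappa&i\omega(2I_1+\kappa)\\-i\omega(2I_1+\kappa)&\omega^2(I_0+\tau\kappa)\end{pmatrix}.
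\end{equation}
Put $D=\det\mathcal M/\omega^2$. We show the following.
\begin{enumerate}
\item BP1 has no mode if $|z|\ge\xi_0+h^2/\xi_0$.
\item BP2 has exactly one mode if $z>2h$, and also if $z$ is negative and large enough in magnitude.
\end{enumerate}

\subsubsection{No modes in the continuum}

Let $\omega\ge2h$, so that $x\ge\xi_0$ is in the support of $\rho$. By Eq.~(\ref{u}), square integrability requires $2\xi A+i\omega B=0$ at $\xi=x$. If $-x$ is in the support as well, the same condition at $-x$ gives $\psi=0$.

Otherwise $\psi\propto(\omega,2ix)^T$. Both components of $\mathcal M\psi$ then involve only the non-singular combination $I_1-xI_0$. Eliminating it leaves $4\Delta^2\omega\tau\kappa=0$, which is false. At the pole $\omega=|z|$, the condition is instead $A\pm iB=0$, or $\omega=\pm2x$, which is false as well.

So $\psi=0$. The pseudospin fluctuations are then confined to a set of measure zero, and the mode is trivial.

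\subsubsection{BP1 below the continuum}

The condition on $z$ implies $|z|>2h$. For $0<\omega<2h$ we thus have $\kappa>0$, and also $x^2<\xi_0^2$ and $I_1\ge\xi_0I_0>0$. Therefore
\begin{equation}
\begin{split}
D\le{}&4(x^2-\xi_0^2)I_0^2-(1-\tau^2\omega^2)\kappa^2\\
&+\kappa I_0\big[\tau(4x^2+\omega^2)-4\xi_0\big].
\end{split}
\end{equation}
The first two terms are negative. The last is not positive, because $|4x^2+\omega^2|\le4(\xi_0^2+h^2)$. Hence $D<0$, and there is no mode.

\subsubsection{BP2 below the continuum}

First let $z>2h$. At zero frequency,
\[
D(0)=-4\Delta^2I_0(I_0+\tau\kappa)-(2I_1+\kappa)^2<0 .
\]
As $\omega\uparrow2h$, put $L=-\ln(2h-\omega)$ and $c_\pm=N(\pm\xi_0)/16h\xi_0$. Then $I_0=(c_++c_-)L+O(1)$ and $I_1=\xi_0(c_+-c_-)L+O(1)$. It follows that $D=16\xi_0^2c_+c_-L^2+O(L)\to+\infty$, so a root exists.

For uniqueness, expand in partial fractions. Up to a term independent of $\omega$,
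\begin{equation}
\begin{split}
\psi^\dagger\mathcal M\psi={}&\sum_\pm\int d\xi\,\frac{Nw}{2E^2}\frac{|\xi A\pm iEB|^2}{2E\mp\omega}\\
&+\frac{z^2}{2g_*^2}\sum_\pm\frac{|A\pm iB|^2}{z\mp\omega}.
\end{split}
\end{equation}
For every $\psi\ne0$, this is strictly convex on $0\le\omega<2h$. It is not positive at $\omega=0$, since $\mathcal M(0)=\mathrm{diag}(-4\Delta^2I_0,0)$.

At a positive root, $\mathcal M$ has zero determinant and $\mathcal M_{22}>0$, so it is positive semidefinite. Strict convexity then makes it positive definite at all larger $\omega<2h$. There can be no second root.

Finally let $z$ be large and negative. The second derivative of the first sum is at least $c|\psi|^2$ on $[0,2h)$, with $c>0$. That of the second sum is $O(|\psi|^2/|z|)$. Also $I_0+\tau\kappa>0$, because $I_0(\omega)\ge I_0(0)>0$. The same argument therefore applies.

\section{RECONSTRUCTION BY AN OSCILLATORY DRIVE}

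Counting lines does not separate BP1 from FF, and one frequency cannot give both edges of a breach. The missing information is in the continuum. We return to $g_1=0$ and arbitrary masses. The two-body parameters $m$, $g_2$ and $\nu_r$ are taken as known.

\subsection{Explicit inversion}

If both the density and the phase of the condensate are recorded, Eqs.~(\ref{nb}) and (\ref{phi}) give $F(\pm x)$ directly. For almost every real $\omega>2\Delta$,
\begin{equation}
\rho(\pm x)=\pm\frac1\pi\,\mathrm{Im}\,\frac{f}{i\omega\phi\pm x\,\tilde n_b/n_b}.
\end{equation}
This holds for every profile, and so at every temperature.

The absorption is easier to measure, but by Eq.~(\ref{S}) it mixes the shells $x$ and $-x$. This does no harm if $\rho$ vanishes for $\xi<0$. That is so for BP1 with equal masses, and for every state with $\mu\le0$. Then $\sigma'(x)=2xS(2E(x))/\pi n_b$, and any discrete lines supply the point masses of $\sigma$. For a regular profile, Eq.~(\ref{sigma}) gives
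\begin{equation}
\rho(\xi)=\frac{\sigma'(\xi)}{\Big[1-\mathcal P\!\displaystyle\int\frac{d\sigma(\xi')}{\xi'-\xi}\Big]^2+\pi^2\sigma'(\xi)^2},
\end{equation}
where $\mathcal P$ denotes the principal value.

\subsection{One frequency interval determines the profile}

In general the mixing of the two shells can be overcome. Assume only that $w=1$ above some energy $\xi_c$, as in all the zero-temperature phases. Put $x_c=\max(|\mu|,\xi_c)$, and call a frequency \emph{high} if $\omega>2E(x_c)$.

\emph{Uniqueness.} Suppose two stationary states have the same absorption on an open interval of frequencies that are high for both. Then they have the same $\Delta$ and $\mu$, and the same $w$ almost everywhere.

To prove this, note that at a high frequency $-x$ lies below the band, while $\rho(x)=\rho_0(x)$. Thus
\begin{equation}\label{high}
S(\omega)=\frac{\pi n_b}{2x}\,\frac{\rho_0(x)}{R(x)^2+\pi^2\rho_0(x)^2},
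\end{equation}
where $R=\mathrm{Re}\,F(x+i0)$. We can write
\begin{equation}\label{R}
R(x)=R_0(x)+\int_{-\mu}^{\xi_c}\frac{\rho_0(1-w)}{x-\xi}\,d\xi ,
\end{equation}
with $R_0=1+\mathcal P\!\int\rho_0\,d\xi/(\xi-x)$. Since $\rho_0$ is analytic for $x>x_c$, so are $R_0$ and $R$. Hence $S$ is real analytic at high frequencies, and the two spectra agree at all larger $\omega$.

Next we extract $\Delta$ and $\mu$ from the tail. Write $\rho=\gamma/\sqrt{\xi+\mu}+r(\xi)$. The principal-value integral of the first term vanishes. For the second term, use
\[
\frac1{\xi-x}=-\frac1x+\frac{\xi}{x(\xi-x)} .
\]
Equation (\ref{gap}) gives $\int r\,d\xi=\nu_r-\mu$. At large $\xi$, the function $\xi r$ is $O(\xi^{-1/2})$ and its derivative is $O(\xi^{-3/2})$. Splitting the integral at $x/2$ and $3x/2$ then shows that $\mathcal P\!\int\xi r\,d\xi/(\xi-x)=O(x^{-1/2})$. Therefore
\begin{equation}
R(x)=1-\frac{\nu_r-\mu}{x}+O(x^{-3/2}).
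\end{equation}
We also have $\rho_0=\gamma x^{-1/2}[1+\mu/2x+O(x^{-2})]$ and $x=\omega/2+O(1/\omega)$. Inserting these in Eq.~(\ref{high}),
\begin{equation}\label{tail}
S=\frac{\sqrt2\,\pi\gamma n_b}{\omega^{3/2}}\Big[1+\frac{4\nu_r-3\mu-2\pi^2\gamma^2}{\omega}+O(\omega^{-3/2})\Big].
\end{equation}
The leading term fixes $n_b$, and hence $\Delta$. The next term fixes $\mu$.

The two states thus share $\rho_0$ and $R_0$. By Eq.~(\ref{high}) they share $R^2$. Since $R\to1$, they share $R$ at large $x$. Expanding Eq.~(\ref{R}) in powers of $1/x$ shows that $\rho_0(1-w)$ has the same moments in both states. An integrable function on a bounded interval is determined by its moments, by the Weierstrass approximation theorem. This completes the proof.

The profile identifies the phase. For $q=0$ at zero temperature it takes only the values $0$ and $1$, and its jumps are the Fermi surfaces. In an FF state it also takes intermediate values. For equal masses, just inside the outer edge of the blocked region we have $|h-v|<E<h+v$. The blocked fraction of the shell is then $1-w=(h+v-E)/2v$, so that
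\begin{equation}
E=h+(2w-1)\frac{p}{2m}\,q .
\end{equation}
Two such shells with different $E$ give two independent linear equations, which determine $h$ and the FF momentum $q$.

\subsection{Certifying a breached state with $n$ frequencies}

The last proof uses analytic continuation, which is sensitive to noise. For breached states there is a finite test with an error bound. We assume that $\Delta$ and $\mu$ are known, from Eq.~(\ref{tail}) or from separate measurements.

Choose $n$ distinct high frequencies $2E(x_j)$ with $R_0(x_j)\ge0$. This inequality holds for all large $x_j$. By Eq.~(\ref{R}), $R(x_j)\ge0$ for every profile, so Eq.~(\ref{high}) gives $R(x_j)$ with no ambiguity of sign. The measurements therefore yield the numbers
\begin{equation}
y_j=R(x_j)-R_0(x_j)=\int_{-\mu}^{\xi_c}\frac{\rho_0(1-w)}{x_j-\xi}\,d\xi .
\end{equation}
The gap equation (\ref{gap}) supplies one more,
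\begin{equation}
\begin{split}
y_0&=\int_{-\mu}^{\xi_c}\rho_0(1-w)\,d\xi\\
&=\int_{-\mu}^\infty\Big[\rho_0-\frac\gamma{\sqrt{\xi+\mu}}\Big]d\xi-\nu_r+\mu .
\end{split}
\end{equation}

Let $w_*$ be a trial profile with Fermi surfaces at $-\mu<a_1<\dots<a_n<\xi_c$. It equals $1$ above $a_n$ and switches between $1$ and $0$ at each $a_i$. The case $n=1$ is BP1, and $n=2$ is BP2. Let $y_j^*$ be the numbers computed from $w_*$. Define coefficients $c_j$ by
\begin{equation}
\Pi(\xi)=-\prod_{i=1}^n\frac{\xi-a_i}{x_i-\xi}=c_0+\sum_{j=1}^n\frac{c_j}{x_j-\xi}.
\end{equation}

\emph{Certificate.} Whatever the true profile $w$,
\begin{equation}\label{W}
W\equiv\sum_{j=0}^nc_j(y_j^*-y_j)=\int_{-\mu}^{\xi_c}\rho_0\,|\Pi|\,|w-w_*|\,d\xi .
\end{equation}

Indeed, the sum equals $\int\rho_0\Pi\,(w-w_*)\,d\xi$ by linearity. On $[-\mu,\xi_c]$, $\Pi$ is positive where $w_*=0$ and negative where $w_*=1$, apart from the points $a_i$. Since $0\le w\le1$, the integrand is nowhere negative, and Eq.~(\ref{W}) follows. This sign argument, and the stability estimate below, are borrowed from Markov's moment problem \cite{krein,super}. What is specific to the present problem is that the absorption measures suitable moments.

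The left side of Eq.~(\ref{W}) is computed from data, and the right side is a distance between profiles. Three consequences follow.

\begin{enumerate}
\item \emph{Identification.} We have $W\ge0$, with equality only if $w=w_*$ almost everywhere. So the state has a sharp profile with $n$ Fermi surfaces in $(-\mu,\xi_c)$ if and only if $W$ vanishes for some choice of the $a_i$. That choice is unique and locates the surfaces. All other profiles, FF included, are excluded at the same time.

\item \emph{Stability.} The zeros of $\Pi$ are simple, so $|\Pi|\ge c\ell$ at a distance of at least $\ell$ from all the $a_i$, for some $c>0$. Hence
\[
\int\rho_0|w-w_*|\,d\xi\le\frac{W}{c\ell}+2n\ell\max\rho_0 .
\]
Optimizing over $\ell$ gives the bound $(8nW\max\rho_0/c)^{1/2}$. If every $y_j$ is within $\varepsilon$ of $y_j^*$, the profile is within $O(\sqrt\varepsilon)$ of $w_*$.

\item \emph{Optimality.} No set of $n-1$ high frequencies certifies $w_*$. To see this, put $\varphi_0=1$ and $\varphi_j=1/(x_j-\xi)$. The Jacobian of $(y_0^*,\dots,y_{n-1}^*)$ with respect to the $a_i$ has entries $\pm\rho_0(a_i)\varphi_j(a_i)$. It is invertible, because a non-trivial combination of $\varphi_0,\dots,\varphi_{n-1}$ has at most $n-1$ zeros. Now lower $w_*$ slightly on a closed interval inside $(a_n,\xi_c)$. By the implicit function theorem, a small shift of the $a_i$ restores all $n$ numbers. The new profile differs from $w_*$, but it obeys the same gap equation and absorbs equally at the $n-1$ frequencies.
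\end{enumerate}

\section{SUMMARY AND DISCUSSION}

We have obtained the self-consistent response of an imbalanced Fermi superfluid to a uniform modulation of the detuning. Undamped oscillations come only from breaches. BP2 has one, while BP1, the weak-coupling FF state and the phase-separated state have none. In a trap, the position of the absorption threshold relative to $\mu_\uparrow-\mu_\downarrow$ separates phase separation from BP1, and both from BP2 and the weak-coupling FF state.

The continuum carries much more information than the lines. In a uniform gas, any interval of the high-frequency absorption fixes the pairing profile. With $\Delta$ and $\mu$ known, one frequency certifies BP1 and two certify BP2. The use of dynamics as a probe, proposed in Ref.~\cite{db}, thus becomes a reconstruction with proved uniqueness.

These results are exact for the linearized mean-field equations, which are best justified at a narrow resonance \cite{gr}. Collisions and non-condensed molecules, which we have left out, will broaden the line and add a background to the spectrum. The inverse results assume $g_1=0$. The constant in the stability bound grows when the breach is narrow compared with its distance from the $x_j$, so the test is most demanding at weak coupling.

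We have considered only uniform fluctuations. With contact interactions, BP2 is generally unstable towards inhomogeneous states \cite{unstable}, and its line can be seen only while the state survives. The results for BP1, which is stable on the molecular side of the resonance \cite{sheehy}, are free of this restriction. Condensates with several plane waves, such as the Larkin-Ovchinnikov state, mix different shells $\xi$ and are not covered by our analysis.

\end{document}
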